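\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{exa}{Example}[section]
\newtheorem{NB}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\gT}{\mathfrak{g}^*_{\mathrm{T}}}
\newcommand{\hT}{\mathfrak{h}^*_{\mathrm{T}}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\Scal}{\mathrm{Scal}}
\newcommand{\hk}{\mathbin{\lrcorner}}

\begin{document}

\title[On the holonomy of a constant $3$-form]{On the holonomy of a constant $3$-form: a short proof of the Agricola--Friedrich theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Agricola and Friedrich showed that a metric connection on Euclidean space with constant, non-zero, skew-symmetric torsion has a semisimple holonomy algebra which fixes neither a non-degenerate $2$-form nor a non-zero spinor. We give a short proof in all dimensions. The statement on spinors follows from the fact that the kernel and the image of a symmetric operator are orthogonal. We also deduce their vanishing theorem for compact manifolds directly from the classical Schr\"odinger--Lichnerowicz formula.
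\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent
The oldest space with torsion is Cartan's example of 1922: Euclidean $3$-space, with a parallel transport twisted by the volume form (see \cite{Cartan}). Every $3$-form $\T\in\Lambda^3(\R^n)$ defines a metric connection in the same way. Its holonomy is governed by the Lie algebra $\gT\subset\so(n)$ generated by the $2$-forms $X\hk\T$. The main structure theorem of Agricola and Friedrich \cite{AF} consists of three assertions.
\begin{enumerate}
\item[(A)] If $\gT$ preserves a non-degenerate $2$-form, then $\T=0$.
\item[(B)] The Lie algebra $\gT$ is semisimple, and it is the holonomy algebra.
\item[(C)] If $\gT$ annihilates a non-zero spinor, then $\T=0$.
\end{enumerate}
These are Proposition 4.3, Theorem 4.1 and Theorem 4.2 in the arXiv version of \cite{AF}, whose numbering we use. Nagy \cite{Nagy} and Olmos--Reggiani \cite{OR} later classified the algebras $\gT$, which remain a basic tool for geometries with torsion (see \cite{MS}). The classification plays no role here.

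\smallskip\noindent
In \cite{AF}, assertion (A) is an index computation with a normal form of the $2$-form, and (B) follows after splitting $\T$ into irreducible pieces. The hardest part is (C). It is obtained by integrating a Weitzenb\"ock formula with torsion over a flat torus, and the authors ask for an algebraic proof. One is given in Agricola's lectures \cite{Srni}. That argument, which we describe from memory, is the simplest earlier one known to us. It introduces the $4$-form $\sigma_\T=\frac12\sum_i(e_i\hk\T)\wedge(e_i\hk\T)$, expands two squares in the Clifford algebra,
\begin{equation}\label{squares}
\T^2=\|\T\|^2-2\sigma_\T,\qquad \sum_i(e_i\hk\T)^2=-3\|\T\|^2+2\sigma_\T,
\end{equation}
and applies their sum to the spinor. The work lies in establishing \eqref{squares}, where the terms of degree four have to cancel exactly.

\smallskip\noindent
Our proof of (C) is linear in $\T$. It needs neither \eqref{squares} nor $\sigma_\T$, and it does not depend on a cancellation of coefficients. We use the rule for moving a vector past a form to show that the spinor $\T(X,Y,-)\cdot\psi$ lies both in the kernel and in the image of the symmetric operator $\T$. The statement about the kernel appears in Bernhardt and Nagy \cite[Section 3.2]{BN}, who refer to \cite{AF} for (C) itself. We have not found the conclusion by means of the image in the literature.

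\smallskip\noindent
Section 2 fixes the notation and identifies the holonomy algebra. In Section 3 we prove (A), (B) and (C). For the first two we use the classical observation behind the uniqueness of the Levi-Civita connection: a $3$-tensor which is skew in one pair of arguments and symmetric in another must vanish. We recall a related sign argument, for irreducible representations, from \cite{OR}. The gain in this part is only that normal forms and the reduction to the irreducible case disappear.

\smallskip\noindent
In Section 4 we prove the version of (C) for compact manifolds, \cite[Theorem 6.3]{AF}. The logical order of \cite{AF} is thereby reversed: the algebraic theorem now implies the global one, and \eqref{squares} is again unnecessary. The families of connections and the examples in Sections 7--9 of \cite{AF} are a separate topic, which we do not treat.

\section{Spinor connections defined by a constant $3$-form}

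\noindent
Let $e_1,\ldots,e_n$ be an orthonormal basis of $\R^n$. We identify vectors with $1$-forms, and exterior forms with elements of the Clifford algebra. For a vector $X$ and a $k$-form $\omega$, the Clifford product is (see \cite[Chapter I, \S 3]{LM})
\[
X\cdot\omega=X\wedge\omega-X\hk\omega,\qquad
\omega\cdot X=(-1)^k(X\wedge\omega+X\hk\omega).
\]
Fix a $3$-form $\T$, and define $\T_X\in\so(n)$ by $\langle\T_XY,Z\rangle=\T(X,Y,Z)$. Taking $\omega=\T$ and $\omega=X\hk\T$, we get
\begin{align}
\T\cdot X&=-X\cdot\T-2\,X\hk\T,\label{move3}\\
(X\hk\T)\cdot Y&=Y\cdot(X\hk\T)+2\,\T_XY.\label{move2}
\end{align}
Since $e_i\hk e_i\hk\T=0$, we also have Euler's identity
\begin{equation}\label{euler}
\sum_i e_i\cdot(e_i\hk\T)=\sum_i e_i\wedge(e_i\hk\T)=3\,\T.
\end{equation}

\smallskip\noindent
Let $\Delta_n$ be the complex spinor module, and let $\langle\,,\rangle$ denote the real part of its Hermitian product. Vectors act on $\Delta_n$ by skew-symmetric operators. Reversing a product of two or of three orthogonal vectors changes its sign. Hence $2$-forms act by skew-symmetric operators, and \emph{$3$-forms act by symmetric operators}.

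\smallskip\noindent
The $2$-forms constitute the Lie algebra $\mathfrak{spin}(n)$, which we identify with $\so(n)$ through $\alpha\mapsto[\alpha,-]$. By \eqref{move2}, the form $X\hk\T$ corresponds to $2\,\T_X$. If $\nabla^g$ is the Levi-Civita connection, the metric connection $\nabla^g_XY+2\,\T_XY$ therefore lifts to spinor fields as
\begin{equation}\label{conn}
\nabla^\T_X\psi=\nabla^g_X\psi+(X\hk\T)\cdot\psi.
\end{equation}

\begin{dfn}
We write $\gT$ for the Lie algebra generated by all $X\hk\T$, or equivalently by all $\T_X$. We write $\hT$ for the holonomy algebra of $\nabla^\T$ at the origin of $\R^n$.
\end{dfn}

\noindent
In \cite{AF}, the following standard description is taken as the definition of $\hT$. We include its justification.

\begin{lem}\label{hol}
$\hT=[\gT,\gT]$.
\end{lem}

\begin{proof}
We work in the constant frame. The connection is translation invariant, so the parallel transports along paths starting at the origin form a group $P$. This group lies in the connected Lie group with Lie algebra $\gT$. It contains the transports $\exp(-Z\hk\T)$ along segments. The curvature is the constant tensor $R(X,Y)=[X\hk\T,Y\hk\T]$.

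By the Ambrose--Singer theorem \cite[Chapter II, Theorem 8.1]{KN}, $\hT$ is spanned by the elements $a^{-1}R(X,Y)\,a$ with $a\in P$. Thus $\hT$ lies in $[\gT,\gT]$ and is stable under every $\mathrm{ad}(Z\hk\T)$, so it is an ideal of $\gT$. The generators of $\gT$ commute modulo this ideal, which gives the reverse inclusion.
\end{proof}

\section{The holonomy algebra of a $3$-form and its invariants}

\noindent
The following example shows what to expect.

\begin{exa}
For Cartan's form $\T=e_1\wedge e_2\wedge e_3$, regarded as a form on $\R^n$, the algebra $\gT$ is $\so(3)$. Its invariant $2$-forms are those on the complementary $\R^{n-3}$, so they are degenerate. It fixes no non-zero spinor, since $e_1\hk\T=e_2\cdot e_3$ is invertible.
\end{exa}

\noindent
We treat $2$-forms first, viewing them as skew-symmetric endomorphisms of $\R^n$.

\begin{prop}\label{twoform}
If $\Omega\in\so(n)$ commutes with $\gT$, then $\Omega\circ\T_X=0$ for all $X\in\R^n$. In particular, if $\Omega$ is non-degenerate, then $\T=0$.
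\end{prop}

\begin{proof}
The tensor $S(X,Y,Z):=\langle\Omega\,\T_XY,Z\rangle$ is skew in $X,Y$. It is symmetric in $Y,Z$, because a product of two commuting skew-symmetric maps is symmetric. Hence $S(X,Y,Z)=-S(Y,Z,X)$. Applying this three times gives $S=-S$.
\end{proof}

\begin{thm}\label{semisimple}
For every $\T\in\Lambda^3(\R^n)$, the algebra $\gT$ is semisimple and $\hT=\gT$.
\end{thm}

\begin{proof}
Let $\Omega$ belong to an abelian ideal $\mathfrak a$ of $\gT$. The orthogonal complement of $\mathfrak a$ in $\gT$, for the invariant inner product $-\mathrm{tr}(AB)$, is again an ideal and so commutes with $\mathfrak a$. Thus $\Omega$ is central, and $\Omega\circ\T_X=0$ by Proposition \ref{twoform}. But $\Omega$ is itself a linear combination of products $\T_{X_1}\circ\cdots\circ\T_{X_r}$ with $r\geq1$. Therefore $\Omega\circ\Omega=0$, and $\Omega=0$ since $\Omega$ is skew-symmetric.

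So $\gT$ is semisimple. In particular, it equals its derived algebra, which is $\hT$ by Lemma \ref{hol}.
\end{proof}

\noindent
We come to the main point. The proof is independent of the two preceding ones.

\begin{thm}\label{spinor}
Let $\T\in\Lambda^3(\R^n)$ and $0\neq\psi\in\Delta_n$. If $(X\hk\T)\cdot\psi=0$ for all $X\in\R^n$, then $\T=0$.
\end{thm}

\begin{proof}
For all vectors $X,Y$ we obtain successively
\begin{align*}
\T\cdot\psi&=0 &&\text{by \eqref{euler}},\\
\T\cdot Y\cdot\psi&=0 &&\text{by \eqref{move3}},\\
\T\cdot X\cdot Y\cdot\psi&=-2\,(X\hk\T)\cdot Y\cdot\psi=-4\,(\T_XY)\cdot\psi
&&\text{by \eqref{move3} and \eqref{move2}}.
\end{align*}
As $\T_XY$ is a vector, the second line puts the spinor $(\T_XY)\cdot\psi$ in the kernel of $\T$. The third line puts it in the image of $\T$. Since $\T$ is symmetric, this spinor vanishes. Non-zero vectors act invertibly on $\Delta_n$, so $\T_XY=0$.
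\end{proof}

\begin{cor}
If $\R^n$ carries a non-zero $\nabla^\T$-parallel spinor field $\psi$, then $\T=0$ and $\psi$ is constant.
\end{cor}

\begin{proof}
The spinor $\psi(0)\neq0$ is annihilated by the holonomy algebra, which is $\gT$ by Theorem \ref{semisimple}. Theorem \ref{spinor} gives $\T=0$, and then $\nabla^g\psi=0$.
\end{proof}

\noindent
This completes the proof of (A), (B) and (C).

\begin{NB}
The first two lines in the proof of Theorem \ref{spinor} hold for forms of any positive degree; this is the observation from \cite{BN} mentioned in the introduction. What is special in degree three is that two contractions leave a vector. For $4$-forms they leave a $2$-form, and the statement fails in dimension eight (see \cite[Section 4]{AF}).
\end{NB}

\begin{NB}
The linear argument also gives more than \eqref{squares}. Suppose that the metric $g$ on $\R^n$ is indefinite, and equip the spinors with a Hermitian form for which vectors act all symmetrically or all skew-symmetrically. From \eqref{squares} one learns only that $g(\T,\T)=0$. Our three displayed lines remain valid. Pairing the third with $Z\cdot\psi$, using the second and taking real parts, we find
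\[
\T(X,Y,Z)\,\langle\psi,\psi\rangle=0.
\]
So Theorem \ref{spinor} holds in every signature for spinors that are not null.
\end{NB}

\section{An integral formula for parallel spinors on compact manifolds}

\noindent
Let $(M^n,g)$ be a compact, connected Riemannian spin manifold without boundary. Let $\T$ be any $3$-form on $M^n$, and define $\nabla^\T$ by \eqref{conn}. We use only the Riemannian Dirac operator $D=\sum_i e_i\cdot\nabla^g_{e_i}$. It is formally self-adjoint and satisfies the Schr\"odinger--Lichnerowicz formula
\begin{equation}\label{SL}
D^2=(\nabla^g)^*\nabla^g+\tfrac14\,\Scal^g
\end{equation}
(see \cite[Chapter II, \S\S 5 and 8]{LM}). We abbreviate $\tau_i:=e_i\hk\T$.

\begin{prop}\label{integral}
Every $\nabla^\T$-parallel spinor field $\psi$ satisfies
\[
\int_{M^n}\Big(3\,|\T\cdot\psi|^2+\sum_i|\tau_i\cdot\psi|^2\Big)
=\int_{M^n}\Big(\tfrac14\,\Scal^g\,|\psi|^2+\langle d\T\cdot\psi,\psi\rangle\Big).
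\]
\end{prop}

\begin{proof}
Put $a=\int|\T\cdot\psi|^2$ and $b=\int\sum_i|\tau_i\cdot\psi|^2$. We have $\nabla^g_{e_i}\psi=-\tau_i\cdot\psi$, and hence $D\psi=-3\,\T\cdot\psi$ by \eqref{euler}. Integrating \eqref{SL} gives
\begin{equation}\label{first}
\int_{M^n}\tfrac14\,\Scal^g\,|\psi|^2=9a-b.
\end{equation}
Next, the Leibniz rule and $\sum_i e_i\cdot\nabla^g_{e_i}\T=d\T+\delta\T$ give
\[
D(\T\cdot\psi)=(d\T+\delta\T)\cdot\psi-\sum_i e_i\cdot\T\cdot\tau_i\cdot\psi.
\]
We pair this with $\psi$ and integrate. The left side becomes $\int\langle\T\cdot\psi,D\psi\rangle=-3a$. The $2$-form $\delta\T$ is skew-symmetric and contributes nothing. For the last term, \eqref{move3} and \eqref{euler} yield
\[
-\sum_i\langle e_i\cdot\T\cdot\tau_i\cdot\psi,\psi\rangle
=\sum_i\langle\tau_i\cdot\psi,\T\cdot e_i\cdot\psi\rangle
=3\,|\T\cdot\psi|^2-2\sum_i|\tau_i\cdot\psi|^2.
\]
Consequently,
\begin{equation}\label{second}
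\int_{M^n}\langle d\T\cdot\psi,\psi\rangle=2b-6a.
\end{equation}
The sum of \eqref{first} and \eqref{second} is the claim.
\end{proof}

\begin{thm}\label{compact}
Assume that $\Scal^g\leq0$ and that $d\T$ is a non-positive operator on spinors. If $\psi\neq0$ is $\nabla^\T$-parallel, then $\T=0$, $\Scal^g=0$ and $\nabla^g\psi=0$.
\end{thm}

\begin{proof}
The right side in Proposition \ref{integral} is non-positive, so $\tau_i\cdot\psi=0$ everywhere for all $i$. A non-zero parallel section has no zeros. Theorem \ref{spinor}, applied at each point, therefore gives $\T=0$. Then $\nabla^g\psi=0$, and \eqref{SL} gives $\Scal^g=0$.
\end{proof}

\begin{NB}
By means of \eqref{squares}, Proposition \ref{integral} can be rewritten as the integral formula of \cite[Section 6]{AF} for a parallel spinor; formulas of that type go back to Bismut \cite{Bis}. The idea of applying a Dirac operator to $\T\cdot\psi$ comes from Friedrich and Ivanov \cite{FI} and is also used in \cite[Theorem 7.1]{AF}. The simplification is that we may stop at the term $\sum_i|\tau_i\cdot\psi|^2$. Theorem \ref{spinor} shows that it detects $\T$, so there is no need to make $\|\T\|^2$ appear or to square a Dirac operator with torsion.
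\end{NB}

\end{document}
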